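\documentclass[a4paper]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\Hi}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HitR}{\mathbb{H}^2 \times \mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{A short proof of the classification of the asymptotic boundary of translators in $\mathbb H^2\times \mathbb R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pipoli, dos Santos and Tinaglia showed that, under continuity assumptions, the asymptotic boundary of a properly immersed translator in $\HitR$ consists of upward vertical rays and vertical lines at finite height, and of complete geodesics in $\Hi\times\{\pm\infty\}$. We give a short, self-contained proof. It applies the second derivative test to two explicit functions, and uses neither symmetric translators nor the tangency principle. It also shows, with no regularity assumption at infinity, that the vertical asymptotic boundary contains the upward ray from each of its points.
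\end{abstract}

\section{Introduction}\label{sec:introduction}

A translator in $\HitR$ is a surface that moves upward with unit speed under the mean curvature flow. Vertical planes over geodesics are the simplest examples, and translators with rotational, parabolic or hyperbolic symmetry are described in \cite{bueno, bueno-lopez, lima-pipoli, lira-martin}. For minimal and constant mean curvature surfaces in $\HitR$, restrictions on the asymptotic boundary were found in \cite{klma, nsst, st}. For translators, Pipoli, dos Santos and Tinaglia obtained the following classification. The terminology is explained in Section~\ref{compactification}.

\begin{theorem}[{\cite[Theorem 1]{pst}}]\label{main}
Consider a complete properly immersed translator $M$ in $\HitR$. Assume that $\partial_\infty M$ is a proper family of disjoint immersed continuous curves and that $M\cup\partial_\infty M$ is a continuous surface with boundary. Then:
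\begin{itemize}
\item each connected component of the vertical asymptotic boundary of $M$ is a ray $\{p\}\times[T,\infty)$ or a line $\{p\}\times\R$, where $p\in\partial_\infty\Hi$ and $T\in\R$;
\item each connected component of the horizontal asymptotic boundary of $M$ is a complete geodesic.
\end{itemize}
\end{theorem}

The purpose of this paper is to give a simpler proof. We deduce the two bullets from the next two statements, which have weaker hypotheses. They also contain Theorems 2 and 5 and Corollary 14 of \cite{pst}.

\begin{theorem}\label{vertical}
Let $M$ be a properly immersed translator in $\HitR$ whose boundary is compact or empty. If $(p,t)\in\partial^v_\infty M$, then $\{p\}\times[t,\infty)\subset\partial_\infty^vM$. If moreover $\partial^v_\infty M$ has empty interior in $\partial_\infty\Hi\times\R$, then each of its connected components is a ray $\{p\}\times[T,\infty)$ or a line $\{p\}\times\R$.
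\end{theorem}

\begin{theorem}\label{horizontal}
Let $M$ be a properly immersed translator in $\HitR$ whose boundary is compact or empty, and let $\gamma\subset\partial_\infty^\pm M$ be a proper continuous curve. Assume that at least one of the following holds:
\begin{itemize}
\item[(a)] $M\cup\gamma$ is a continuous surface with boundary;
\item[(b)] $\gamma$ is embedded and disjoint from the closure of $\partial_\infty^\pm M\setminus\gamma$.
\end{itemize}
Then $\gamma$ is a complete geodesic.
\end{theorem}

The proof in \cite{pst} slides rotational bowls and hyperbolic translating catenoids until they touch $M$. It relies on the existence and the shape of these surfaces and on the tangency principle, and it treats three configurations at the vertical boundary and two at the horizontal boundary. Here each bullet comes from maximizing one function on a compact subset of $M$. With $h$ the height, the two functions are
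\[
e^{3(h-t)}-u\qquad\text{and}\qquad u-\varepsilon(h-t)^2,
\]
where $u$ is a linear function in the hyperboloid model of $\Hi$. The first shows that $M$ can gain any given height within a bounded horizontal distance. The second gives a convex hull property at $+\infty$ and at $-\infty$ simultaneously.

Several of the ideas have antecedents. Chini and M\o ller \cite{chini-moller} used explicit functions in place of barriers to prove convex hull theorems for Euclidean translators, and forcing a maximum by a small penalty term goes back to Omori \cite{omori}. The zero set of our first function plays the role that the rotational bowl has in \cite[Section 5]{pst}. Comparing an arc at infinite height with its chord is also the strategy of \cite[Section 6]{pst}; see \cite{klma} for minimal surfaces. That a maximum principle survives in set-theoretic limits of minimal varieties was shown by White \cite{white}, and Lemma~\ref{hull} below is in this spirit. No result from these papers is used in our proofs.

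Section~\ref{compactification} fixes the terminology, and Section~\ref{MCF} contains the one differential inequality that we need. The vertical asymptotic boundary is treated in Section~\ref{finite} and the horizontal one in Section~\ref{nonfinite}.

\section{Compactification of \texorpdfstring{$\HitR$}{H2 x R}}\label{compactification}

We write $d$ for the distance of $\Hi$ and regard $\Hi\cup\partial_\infty\Hi$ as the closed Poincar\'e disc. Recall that if $x_n\to p\in\partial_\infty\Hi$ and $d(x_n,y_n)$ is bounded, then $y_n\to p$.

We compactify $\HitR$ as $[\Hi\cup\partial_\infty\Hi]\times[-\infty,+\infty]$. The asymptotic boundary $\partial_\infty A$ of a set $A\subset\HitR$ consists of the points at infinity in its closure. Its intersections with the three \emph{faces}
\[
\partial_\infty\Hi\times\R,\qquad \Hi\times\{+\infty\},\qquad \Hi\times\{-\infty\}
\]
are the {\bf vertical asymptotic boundary} $\partial_\infty^vA$ and the two parts $\partial_\infty^+A$, $\partial_\infty^-A$ of the {\bf horizontal asymptotic boundary}. Each is closed in its face. We view $\partial_\infty^\pm A$ as subsets of $\Hi$. If $A$ is a subset of an immersed surface $M$, topological notions refer to the abstract surface, and $\partial_\infty A$ is the asymptotic boundary of the image of $A$.

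A {\bf proper continuous curve} $\gamma$ in a face $Y$ is the image of a proper continuous map $c\colon C\to Y$, where $C$ is a connected $1$-manifold, possibly with endpoints. It is \emph{immersed} if $c$ is locally injective and \emph{embedded} if $c$ is injective. As in \cite[Theorem 5 and Corollary 14]{pst}, the hypotheses of Theorem~\ref{main} are applied face by face, and nothing is needed along $\partial_\infty\Hi\times\{\pm\infty\}$. The first says that the connected components of $\partial_\infty M\cap Y$ form a locally finite family of proper immersed curves, which may cross themselves. The second says that, for each of them, $M\cup\gamma$ is a {\bf continuous surface with boundary}: one can attach $C$ to $M$ as a boundary component, obtaining a metrizable topological surface $M\sqcup C$, so that $c$ extends the immersion continuously. We only use this in the horizontal faces.

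One could instead read the second hypothesis as saying that the \emph{subset} $M\cup\partial_\infty M$ of the compactification is a surface with boundary $\partial_\infty M$. Then $\partial^\pm_\infty M$ is a $1$-manifold that is closed in $\Hi$, so its components satisfy condition (b) of Theorem~\ref{horizontal}. Our proof covers both readings.

\section{Translators of the Mean Curvature Flow}\label{MCF}

Let $h$ be the coordinate of the factor $\R$. An immersed surface $M$ in $\HitR$ is a \emph{translator} if its mean curvature vector, the trace of its second fundamental form, is the normal part of $\partial_h$:
\begin{equation}\label{eq:translator}
\vec H=\partial_h^\perp .
\end{equation}
Equivalently, $H=\langle N,\partial_h\rangle$ for a local unit normal $N$. From now on, $M$ is a properly immersed translator and $\partial M$ is compact or empty.

\subsection{The second derivative test}

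We use the model $\Hi=\{x\in\R^3: x_0^2-x_1^2-x_2^2=1,\ x_0>0\}$, and call a function on $\Hi$ \emph{linear} if it is the restriction of a linear form on $\R^3$. We need three elementary facts.
\begin{itemize}
\item For fixed $x$, the function $y\mapsto\cosh d(x,y)=x_0y_0-x_1y_1-x_2y_2$ is linear.
\item Every closed half-plane of $\Hi$ has the form $\{u\leq0\}$ with $u$ linear.
\item The Hessian of a linear function $u$ is $u$ times the metric of $\Hi$, because unit speed geodesics have the form $r\mapsto x\cosh r+v\sinh r$.
\end{itemize}
Functions on $\Hi$ are extended to $\HitR$ independently of $h$.

\begin{lemma}\label{test}
Let $F=u+\varphi(h)$, with $u$ linear and $\varphi$ smooth. If $F|_M$ has a local maximum at $q\in M\setminus\partial M$, then for some $\theta\in[0,1]$ we have
\[
(2-\theta)\,u+\varphi'(h)+\theta\,\varphi''(h)\leq0\qquad\text{at }q.
\]
\end{lemma}

\begin{proof}
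Let $g$ and $\overline\nabla$ be the metric and the connection of $\HitR$, and let $\theta=|\nabla^Mh|^2(q)$. Then $\overline\nabla{}^2F=u\,(g-dh^2)+\varphi''dh^2$. At $q$ the vector $\overline\nabla F$ is normal to $M$, so \eqref{eq:translator} gives $\langle\vec H,\overline\nabla F\rangle=\langle\partial_h,\overline\nabla F\rangle=\varphi'$. Hence, at $q$,
\[
0\geq\Delta_MF=\tr_{T_qM}\overline\nabla{}^2F+\langle\vec H,\overline\nabla F\rangle=(2-\theta)\,u+\theta\varphi''+\varphi'.\qedhere
\]
\end{proof}

\section{The vertical asymptotic boundary}\label{finite}

In this section we prove Theorem~\ref{vertical} and the first bullet of Theorem~\ref{main}. Let $B(x,R)\subset\Hi$ denote the closed disc of center $x$ and radius $R$.

\begin{lemma}\label{climb}
Let $(x,t)$ be a point of $M$, let $s>t$, and define $R>0$ by $\cosh R=e^{3(s-t)}$. If $\partial M$ does not meet $B(x,R)\times\R$, then $M$ meets $B(x,R)\times\{s\}$.
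\end{lemma}

\begin{proof}
Set
\[
u=\cosh d(x,\cdot),\qquad F=e^{3(h-t)}-u,\qquad Q=\{q\in M: F(q)\geq0,\ h(q)\leq s\}.
\]
The set $Q$ contains $(x,t)$, and on $Q$ we have $1\leq u\leq e^{3(h-t)}\leq\cosh R$. Thus $Q$ lies in $B(x,R)\times[t,s]$. In particular it misses $\partial M$, and it is compact because $M$ is properly immersed.

Let $q$ maximize $F$ on $Q$. If $h(q)<s$, then $q$ is a local maximum of $F|_M$, since nearby points outside $Q$ have $F<0$. Lemma~\ref{test}, applied to the linear function $-u$, then gives at $q$
\[
0\geq-(2-\theta)\,u+(3+9\theta)\,e^{3(h-t)}\geq-2u+3u>0,
\]
which is absurd. Hence $h(q)=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vertical}]
Let $(x_n,t_n)$ be points of $M$ converging to $(p,t)$, and fix $s>t$. For large $n$ we have $t_n<s$, and the radii defined by $\cosh R_n=e^{3(s-t_n)}$ are bounded. Since $x_n$ diverges and $\partial M$ is compact, Lemma~\ref{climb} applies for large $n$. It gives points $(y_n,s)$ of $M$ with $d(x_n,y_n)\leq R_n$. Then $y_n\to p$, so $(p,s)\in\partial_\infty^vM$. This is the first assertion.

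Suppose now that $\partial_\infty^vM$ has empty interior. By the first assertion, its projection to $\partial_\infty\Hi$ is the union of the closed sets
\[
P_k=\{p:(p,k)\in\partial_\infty^vM\},\qquad k\in\mathbb N,
\]
and $P_k\times[k,\infty)\subset\partial_\infty^vM$. So no $P_k$ contains an arc and, by Baire's theorem, neither does their union. Every connected component of $\partial_\infty^vM$ therefore projects to a single point $p$. It is closed and contains the upward ray from each of its points, so it is $\{p\}\times[T,\infty)$ or $\{p\}\times\R$.
\end{proof}

\begin{proof}[Proof of the first bullet of Theorem~\ref{main}]
A locally finite family of immersed curves is a countable union of compact embedded arcs. Such an arc contains no Jordan curve, so it has empty interior in the cylinder. By Baire's theorem $\partial_\infty^vM$ has empty interior, and Theorem~\ref{vertical} applies.
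\end{proof}

\section{The horizontal asymptotic boundary}\label{nonfinite}

In this section we prove Theorem~\ref{horizontal} and the second bullet of Theorem~\ref{main}. The sign $\pm$ is fixed throughout. For $S\subset\Hi$, let $\conv S$ be the intersection of the closed half-planes that contain $S$. Thus $\conv\emptyset=\emptyset$, $\conv\{a\}=\{a\}$, and $\conv\{a,b\}$ is the geodesic segment from $a$ to $b$.

\begin{lemma}\label{hull}
Let $A$ be a closed subset of $M$ whose projection to $\Hi$ is bounded, and let $\fr A$ be its topological frontier in $M$. Then
\[
\partial_\infty^\pm A\subset\conv\big(\partial_\infty^\pm(\fr A)\big).
\]
\end{lemma}

\begin{proof}
Suppose not. Then there are a point $x\in\partial_\infty^\pm A$ and a linear function $u$ with $u(x)=2$ and $u\leq0$ on $\partial_\infty^\pm(\fr A)$. Since the projection of $A$ is bounded, $m:=\sup_Au$ belongs to $[2,\infty)$, and for all large $T$ we have
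\begin{equation}\label{eq:frontier}
u<1\quad\text{on }\fr A\cap\{\pm h\geq T\}.
\end{equation}
Indeed, otherwise a sequence in $\fr A$ would converge to a point of $\partial_\infty^\pm(\fr A)$ where $u\geq1$. Fix such a $T$, so large that $\partial M$ misses $\{\pm h\geq T\}$.

As $x\in\partial_\infty^\pm A$, there is a point $(y,t)$ of $A$ with $u(y)\geq1$ and $\pm t\geq T+6m$. Set
\[
F=u-\frac{(h-t)^2}{36m},\qquad Q=\{q\in A:F(q)\geq1\}.
\]
The set $Q$ contains $(y,t)$, and on $Q$ we have $u\geq1$ and $|h-t|\leq6m$. Hence $Q$ is compact, because $M$ is properly immersed, and it lies in $\{\pm h\geq T\}$. So it misses $\partial M$ and, by \eqref{eq:frontier}, it misses $\fr A$.

A point $q$ that maximizes $F$ on $Q$ therefore maximizes $F$ on $A$ and is interior to $A$. Lemma~\ref{test} gives at $q$
\[
0\geq(2-\theta)\,u-\frac{h-t}{18m}-\frac{\theta}{18m}\geq1-\frac13-\frac1{36}>0,
\]
which is absurd.
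\end{proof}

\begin{proof}[Proof of Theorem~\ref{horizontal}]
Let $c\colon C\to\Hi$ be the parametrization of $\gamma$. We first transfer Lemma~\ref{hull} to $c$.

\begin{claim}\label{chord}
If $J\subset C$ is compact and $E$ is its frontier in $C$, then $c(J)\subset\conv c(E)$.
\end{claim}

\begin{proof}
In case (a), let $X$ be the surface $M\sqcup C$. In case (b), identify $C$ with $\gamma$ and let $X$ be an open subset of $\Hi$ with $X\cap\partial_\infty^\pm M=\gamma$. Choose a distance $\varrho$ that induces the topology of $X$, and thicken $J$ to the set
\[
D=\big\{z\in X:\ \varrho(z,J)\leq\min\{\delta,\ \varrho(z,C\setminus J)\}\big\},
\]
where $\varrho(z,\emptyset)=\infty$. Since $X$ is locally compact, $D$ is compact for small $\delta>0$. Moreover $D\cap C=J$, and the points of $J\setminus E$ are interior to $D$. In particular $C\cap\fr D\subset E$.

Let $A$ be the set of points of $M$ that lie in $D$ in case (a), or over $D$ in case (b). It is closed in $M$ and has bounded projection. Since $J\setminus E$ is interior to $D$, we have $c(J\setminus E)\subset\partial_\infty^\pm A$. On the other hand, $\fr A$ lies in (respectively over) the compact set $\fr D$, and a sequence in $\fr A$ with $h\to\pm\infty$ (respectively its projection) can accumulate in $X$ only at points of $C$. Hence
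\[
\partial_\infty^\pm(\fr A)\subset c(C\cap\fr D)\subset c(E).
\]
Lemma~\ref{hull} now gives $c(J\setminus E)\subset\conv c(E)$, and the claim follows.
\end{proof}

Up to homeomorphism, $C$ is compact, or $[0,\infty)$, or $\R$. If $C$ were compact, Claim~\ref{chord} with $J=C$ would give $\gamma=\emptyset$. If $C=[0,\infty)$, the claim with $J=[0,n]$ would give $c(0)=c(n)$ for all $n$, although $c$ is proper. So $C=\R$.

By the claim, the connected set $c([-n,n])$ lies in the geodesic segment from $c(-n)$ to $c(n)$. It contains both endpoints, so it is that segment. These segments increase with $n$ and contain $c(0)$, and both of their endpoints diverge because $c$ is proper. Their union $\gamma$ is therefore a complete geodesic.
\end{proof}

\begin{proof}[Proof of the second bullet of Theorem~\ref{main}]
Each connected component of $\partial_\infty^\pm M$ is a proper continuous curve. It satisfies condition (a) of Theorem~\ref{horizontal}, or condition (b) under the second reading in Section~\ref{compactification}. In either case it is a complete geodesic.
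\end{proof}

\end{document}
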